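\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\calf}{\mathcal{F}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ser}[1]{(\!(#1)\!)}
\numberwithin{equation}{section}

\begin{document}
\title[Skew fields with two conjugacy classes]{Finitely generated skew fields with two conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an infinite skew field, generated as a skew field by two elements, whose multiplicative group has exactly two conjugacy classes. Its affine group is sharply $2$-transitive with three conjugacy classes. We also construct a non-commutative skew field which is generated by two elements as an algebra over its centre and in which all non-central elements are conjugate.
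\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Zassenhaus \cite{Z}, every finite sharply $2$-transitive group is the affine group of a nearfield. Infinite ones need not be, as was shown by Rips, Segev and Tent \cite{RST} in characteristic $2$ and by Rips and Tent \cite{RT} in characteristic $0$. The construction in \cite{RT} makes all pairs of distinct involutions conjugate by means of an infinite chain of HNN-extensions. Such chains go back to Higman, Neumann and Neumann \cite{HNN}, who used them to embed any torsion-free group into a group with two conjugacy classes. Cohn \cite{C1} carried the method over to skew fields and obtained an infinite skew field of characteristic $2$ in which all elements other than $0$ and $1$ are conjugate.

None of these constructions provides a finite generating set, since each step brings in a new conjugating element. For groups this difficulty was overcome by Osin \cite{O}, who used small cancellation theory to produce infinite finitely generated groups with two conjugacy classes. Building on \cite{O} and \cite{RT}, Andr\'e and Guirardel \cite{AG} obtained finitely generated sharply $2$-transitive groups of characteristic $0$ with four conjugacy classes. They also showed that an infinite sharply $2$-transitive group has at least three classes, and that it can have exactly three only if it comes from a nearfield of characteristic $2$, as in Cohn's example.

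Much less is available for rings. A small cancellation theory has been developed by Atkarskaya, Kanel-Belov, Plotkin and Rips \cite{AKPR}, with a view to constructing rings with exotic properties. Goodearl and Letzter \cite{GL} show for various skew fields that they are not finitely generated as algebras. In the opposite direction, the recent counterexample to Kurosh's problem \cite{OAI} is generated by two elements as an algebra over its centre and has infinite dimension. It is algebraic over its centre, so minimal polynomials separate infinitely many non-central conjugacy classes.

We prove the analogue of Osin's theorem for skew fields. A skew field \emph{over} a commutative field $K$ is a division $K$-algebra. For $K$ perfect, we call such a skew field $E$ \emph{regular} if $E\otimes_K\bar K$ has no zero divisors, where $\bar K$ is the algebraic closure. This takes the place of torsion-freeness, and it is automatic if $K=\bar K$.

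\medskip
Our main results are as follows.

\begin{thm}\label{t:main}
Let $k$ be a countable perfect field and $A$ a countable regular skew field over $k$. Then $A$ embeds over $k$ into a skew field $D\neq k$ with centre $k$ such that
\begin{enumerate}
\item[(i)] any two elements of $D\setminus k$ are conjugate;
\item[(ii)] $D$ is the left and right classical ring of fractions of a $k$-subalgebra generated by two elements.
\end{enumerate}
\end{thm}

If the centre is allowed to grow, no fractions are needed:

\begin{thm}\label{t:affine}
Let $k$ and $A$ be as in Theorem~\ref{t:main}. Then $A$ embeds over $k$ into a non-commutative skew field $D$ such that
\begin{enumerate}
\item[(i)] any two non-central elements of $D$ are conjugate;
\item[(ii)] $D$ is generated by two elements as an algebra over its centre.
\end{enumerate}
Every non-central element of $D$ is transcendental over the centre.
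\end{thm}

Taking $A=k=\ff_2$ in Theorem~\ref{t:main}, we get a sharply $2$-transitive group which has the least possible number of conjugacy classes and which cannot be reached by a chain of smaller $2$-transitive groups:

\begin{thm}\label{t:s2t}
There is an infinite skew field $D$, generated as a skew field by two elements $x,y$, such that $D^*$ has exactly two conjugacy classes. The sharply $2$-transitive group $AGL(1,D)$ has exactly three conjugacy classes, and no proper subgroup of it acts $2$-transitively on an invariant subset containing $0,1,x,y$. The group $PGL(2,D)$ is $4$-transitive on the projective line.
\end{thm}

The overall scheme is Osin's: we alternately adjoin a conjugating element and express it in the two generators. For the second step, however, we do not impose a new relation. We start from two elements satisfying infinitely many independent relations, and each time we give up a few of them. By a non-commutative form of Hensel's lemma the generators can be moved infinitesimally so that these relators take prescribed small values while all others continue to vanish. Power series were used to solve equations over a particular skew field by Makar-Limanov \cite{ML}. Here the linearized equations are solved in Cohn's fields of fractions of tensor rings.

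To state the induction step we need some notation. The field $k$ and the skew field $A$ are fixed throughout. Let $K\supseteq k$ be a perfect field and $X$ a set of variables. By a \emph{polynomial} we mean an element of the free $K$-algebra $K\lan X,A\ran$ on the disjoint union of the sets $X$ and $A$. Let $E$ be a skew field over $K$ containing $A$ as a $k$-subalgebra, and let $p\colon X\to E$ be a map. We write $f(p)\in E$ for the value of $f$ at $p$, each $a\in A$ being evaluated as itself. The \emph{derivative} $d_pf$ lies in the free $E$-bimodule $\bigoplus_{v\in X}E\,dv\,E$. It is $K$-linear in $f$ and is determined by
\[
d_pv=dv\ \ (v\in X),\qquad d_pa=0\ \ (a\in A),\qquad d_p(fg)=(d_pf)\,g(p)+f(p)\,d_pg .
\]
Here bimodules are left modules over $E\otimes_KE^{\op}$, and \emph{independence} always refers to this ring. A family of polynomials is \emph{independent at $p$} if the family of their derivatives at $p$ is independent.

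We call $(E,X,p,\calf,\cals)$ a \emph{configuration over $K$} if the following holds:
\begin{enumerate}
\item $E$ is regular over $K$, and $X$ is a finite set containing two distinguished variables $x,y$ such that $p(x)$ and $p(y)$ do not commute;
\item $\calf\subset K\lan X,A\ran$ is finite, $\cals\subset k\lan x,y\ran$ is infinite and disjoint from $\calf$, and all members of $\calf\cup\cals$ vanish at $p$;
\item $\calf\cup\cals$ is independent at $p$.
\end{enumerate}
The relations in $\calf$ will be kept forever, while those in $\cals$ may be given up.

\begin{prop}\label{p:main}
Let $(E,X,p,\calf,\cals)$ be a configuration over $K$ and $f\in K\lan X,A\ran$. Then there is a configuration $(E_1,X_1,p_1,\calf_1,\cals_1)$ over $K$ with $X\subseteq X_1$ and $\calf\subseteq\calf_1$ such that
\begin{enumerate}
\item[(a)] $g(p)\neq0$ implies $g(p_1)\neq0$ for all $g\in K\lan X,A\ran$;
\item[(b)] if $f(p)\neq0$, then $fb-1\in\calf_1$ for some $b\in X_1$;
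\item[(c)] if $f(p)\notin K$, then $cf-xc\in\calf_1$ for some $c\in X_1$ with $p_1(c)\neq0$;
\item[(d)] there are $q,r,r'\in k\lan x,y\ran$ with $q(p_1)\neq0$ and $r-qf,\ r'-fq\in\calf_1$.
\end{enumerate}
If $K$ is algebraically closed, we can instead obtain a configuration over an algebraically closed field $K_1\supset K$ which satisfies {\rm(a)--(d)} and in which $q-s\in\calf_1$ for some non-zero $s\in K_1$.
\end{prop}

Sections~\ref{s:prelim}--\ref{s:verify} are devoted to this proposition, and the three theorems are deduced from it in Section~\ref{s:proofs}.

Let us say what is not achieved here. Finite generation refers to the skew field. We do not show that $D^*$ can have two conjugacy classes and at the same time be finitely generated as a group. Also, our groups are split, and we do not settle the question of non-split sharply $3$-transitive groups in characteristic different from $2$, which arises from \cite{RT} and is posed in \cite{T}.

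\section{Some preliminaries on derivatives}\label{s:prelim}

In this section and the next, $K$ is a perfect field and skew fields are over $K$. For a ring $\Lambda$ and an ordered abelian group $\Gamma$ we write $\Lambda\ser{s^\Gamma}$ for the ring of series $\sum_{\gamma}a_\gamma s^\gamma$ with well-ordered support, $s$ being central. It is a skew field if $\Lambda$ is one. If $K$ is algebraically closed, then so is $K\ser{s^\qq}$, see \cite{Mac}.

\begin{lemma}\label{l:regular}
(i) If $E$ is regular, then $E\otimes_K\bar K$ is a skew field and every element of $E\setminus K$ is transcendental over $K$.

(ii) Skew subfields and unions of chains of regular skew fields are regular.

(iii) If $E$ is regular, then so is $E\ser{s^\qq}$, and so is the skew Laurent series field $E\ser{t;\theta}$ for any $K$-automorphism $\theta$.
\end{lemma}
\begin{proof}
For a finite extension $K'/K$ the domain $E\otimes_KK'$ has finite dimension over $E$, so it is a skew field. If $a\in E$ is algebraic, then $K(a)\otimes_K\bar K$ is a domain, and as $K$ is perfect this forces $a\in K$. This proves (i), and (ii) is clear. Part (iii) holds because forming series commutes with tensoring by a finite extension of $K$.
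\end{proof}

\begin{lemma}\label{l:extension}
Let $i,j\colon L\to E$ be $K$-embeddings of skew fields. An independent family in $\bigoplus_vL\,e_v\,L$ is taken to an independent family in $\bigoplus_vE\,e_v\,E$ by the map $a\,e_v\,b\mapsto i(a)\,e_v\,j(b)$. In particular, independence at a point is preserved when the skew field is enlarged.
\end{lemma}
\begin{proof}
Regard $E$ as a right $L$-space through $i$ and as a left $L$-space through $j$. The functor $E\otimes_L(-)\otimes_LE$ is exact and takes free bimodules to free bimodules on the same basis.
\end{proof}

\begin{lemma}\label{l:sylvester}
If $f,g\in E$ are transcendental over $K$, then the single element $ef-ge$ of the free bimodule $EeE$ is independent.
\end{lemma}
\begin{proof}
Identify $EeE$ with $E\otimes_KE$. Let $K(g)$ act on the first factor from the right and $K(f)$ on the second from the left. This makes $E\otimes_KE$ a free module over $K(g)\otimes_KK(f)$, which is a commutative domain, being a localization of a polynomial ring in two variables. The bimodule map $e\mapsto ef-ge$ is multiplication by the non-zero element $1\otimes f-g\otimes1$ of this domain, so it is injective.
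\end{proof}

Given $E\subseteq E'$ and $\xi\colon X\to E'$, we write $(d_pg)(\xi)$ for the image of $d_pg$ under the bimodule map $dv\mapsto\xi(v)$. If $p'\colon X\to E'[[s]]$ has constant term $p$, then expanding monomials gives
\begin{equation}\label{e:taylor}
g(p'+s^n\xi)\equiv g(p')+s^n(d_pg)(\xi)\pmod{s^{n+1}}\qquad(n\geq1).
\end{equation}

The next lemma says that independence is an open condition.

\begin{lemma}\label{l:open}
Put $\hat E=E\ser{s^\qq}$ and $\hat K=K\ser{s^\qq}$, and let $\hat p\colon X\to E[[s]]$ have constant term $p$. If a family $\calr\subset K\lan X,A\ran$ is independent at $p$, then it is independent at $\hat p$. This holds both for $\hat E$ regarded as a skew field over $K$ and for $\hat E$ regarded as a skew field over $\hat K$.
\end{lemma}
\begin{proof}
Put $\Lambda=E\otimes_KE^{\op}$ and order $\qq^2$ lexicographically. There are ring homomorphisms
\[
\iota_1\colon\hat E\otimes_K\hat E^{\op}\to\Lambda\ser{s^{\qq^2}},\qquad
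\iota_2\colon\hat E\otimes_{\hat K}\hat E^{\op}\to\Lambda\ser{s^{\qq}}
\]
which send $(\sum a_is^i)\otimes(\sum b_js^j)$ to $\sum(a_i\otimes b_j)s^{(i,j)}$ and to $\sum(a_i\otimes b_j)s^{i+j}$, respectively. We first check that they are injective. Each $K$-linear form $\lambda$ on $E$, applied to coefficients, gives a $\hat K$-linear map $\hat\lambda\colon\hat E\to\hat K$, and these maps have no common non-zero kernel.

Suppose $\sum_{m=1}^nu_m\otimes v_m\in\ker\iota_1$, where the series $u_m=\sum_iu_{m,i}s^i$ are linearly independent over $K$. Applying $\lambda$ to the first tensor factor we get $\sum_m\lambda(u_{m,i})v_m=0$ for all $\lambda$ and $i$. The vectors $(\lambda(u_{m,i}))_m$ span $K^n$, so all $v_m$ vanish. Similarly, if $\sum_mu_m\otimes v_m\in\ker\iota_2$ with the $u_m$ linearly independent over $\hat K$, then $\sum_m\hat\lambda(u_m)v_m=0$ for all $\lambda$. The vectors $(\hat\lambda(u_m))_m$ span $\hat K^n$, and again all $v_m$ vanish.

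Under either map, each coordinate of $d_{\hat p}g$ becomes a series with non-negative exponents whose constant term is the corresponding coordinate of $d_pg$. Suppose that $\sum_g\gamma_g\,d_{\hat p}g=0$ is a non-trivial finite relation. Consider the least exponent occurring in the image of any $\gamma_g$. The coefficients at this exponent give a non-trivial relation among the $d_pg$ over $\Lambda$, a contradiction.
\end{proof}

\section{Background on firs and tensor rings}\label{s:firs}

Recall that a \emph{fir} is a ring in which all left and all right ideals are free of unique rank. An $n\times n$ matrix is \emph{full} if it is not a product of an $n\times(n-1)$ and an $(n-1)\times n$ matrix. We use the following results of Cohn and Lewin.

\begin{thm}\label{t:cohn}
(i) {\rm\cite[\S7.5]{C3}} For a fir $R$, the ring $U(R)$ obtained by universally inverting all full matrices is a skew field containing $R$. In particular, a homomorphism from $R$ which makes all full matrices invertible extends uniquely to $U(R)$, and so does every automorphism of $R$.

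(ii) {\rm\cite[\S\S2.4, 2.6]{C3}, \cite[\S5.3]{C2}} The tensor ring $T_E(N)=\bigoplus_{n\geq0}N^{\otimes_E n}$ of a bimodule $N$ over a skew field $E$ is a fir. So is the coproduct of two skew fields over $K$.

(iii) {\rm\cite{L}} Let $F$ be a free group with any bi-invariant order. Then $K[F]$ is a fir, and the skew subfield it generates in the Mal'cev--Neumann series field $K\ser{F}$ is $U(K[F])$.
\end{thm}

Two consequences of (iii) will be needed. First, $U(K[F])$ is regular, since $K\ser{F}\otimes_KK'=K'\ser{F}$ for finite $K'/K$. Second, for a subgroup $H\leq F$ the skew subfield of $U(K[F])$ generated by $K[H]$ is $U(K[H])$.

\begin{lemma}\label{l:descent}
Let $R$ be a $K$-algebra such that $R\otimes_K\bar K$ is a fir. Then $R$ embeds into a regular skew field. This applies to $T_E(N)$ for $E$ regular, and to the coproduct of two regular skew fields.
\end{lemma}
\begin{proof}
The group $\mathrm{Gal}(\bar K/K)$ acts on $U=U(R\otimes_K\bar K)$, and $\bar K$ is central in $U$. The fixed elements form a skew field $E'$ containing $R$. We claim that $E'\otimes_K\bar K\to U$ is injective. Otherwise take a shortest relation $\sum\lambda_ia_i=0$ with $\lambda_i\in\bar K$, $\lambda_1=1$ and $a_i\in E'$ linearly independent over $K$. Subtracting its Galois conjugates shows that all $\lambda_i$ lie in $K$, which is absurd. Hence $E'$ is regular. Tensor rings and coproducts commute with extension of scalars, so the last statement follows from Lemma~\ref{l:regular}(i) and Theorem~\ref{t:cohn}(ii).
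\end{proof}

Apart from regularity, the following is Cohn's HNN-construction \cite{C1}.

\begin{lemma}\label{l:hnn}
Let $E$ be regular and $f,g\in E\setminus K$. Then some regular extension of $E$ contains an element $c\neq0$ with $cf=gc$.
\end{lemma}
\begin{proof}
Both elements are transcendental. Let $N=E\otimes_{K(T)}E$, where $T$ acts on the first factor as $g$ and on the second as $f$. Then $c=1\otimes1$ is non-zero and $cf=gc$. Now apply Lemma~\ref{l:descent} to $T_E(N)$.
\end{proof}

Independent systems of linear equations can be solved in the same way, however many equations they contain.

\begin{lemma}\label{l:linear}
Let $E$ be regular, let $\calr$ be independent at $p\colon X\to E$, and let $\beta_g\in E$ for $g\in\calr$. Then there are a regular extension $E'$ of $E$ and a map $\xi\colon X\to E'$ such that $(d_pg)(\xi)=\beta_g$ for all $g\in\calr$.
\end{lemma}
\begin{proof}
Let $\Omega=\bigoplus_vE\,dv\,E$. The $d_pg$ freely generate a sub-bimodule $\Omega_0$, so there is a bimodule map $\varphi\colon\Omega_0\to E$ with $\varphi(d_pg)=\beta_g$. Put
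\[
N=(\Omega\oplus E)/\{(\omega,-\varphi(\omega)):\omega\in\Omega_0\},
\]
and let $e\in N$ be the class of $(0,1)$. Then $e\neq0$, $e$ commutes with $E$, and $d_pg=\beta_ge$ in $N$. Embed $T_E(N)$ into a regular skew field $E'$ by Lemma~\ref{l:descent}. Since $e$ commutes with $E$, the map $N\to E'$, $n\mapsto ne^{-1}$, is a map of $E$-bimodules. It takes $d_pg$ to $\beta_g$, so $\xi(v)=(dv)e^{-1}$ is a solution.
\end{proof}

\section{Construction of $E_1$ and $p_1$ in Proposition~\ref{p:main}}\label{s:construction}

Let $(E,X,p,\calf,\cals)$ and $f$ be as in Proposition~\ref{p:main}. We begin by adjoining the inverse and the conjugating element.

\begin{lemma}\label{l:adjoin}
There is a configuration $(E',X_1,p',\calf',\cals)$ over $K$ with $E\subseteq E'$, $X\subseteq X_1$, $p'|_X=p$ and $\calf\subseteq\calf'$ which satisfies {\rm(b)} and {\rm(c)}.
\end{lemma}
\begin{proof}
If $f(p)\neq0$, add a variable $b$ with value $f(p)^{-1}$, and add $fb-1$ to $\calf$. If $f(p)\notin K$, add also a variable $c$, and add $cf-xc$ to $\calf$. By (1) we have $p(x)\notin K$, so Lemma~\ref{l:hnn} provides a regular extension $E'$ containing a non-zero value for $c$ at which this polynomial vanishes.

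Only (3) requires an argument. The old polynomials remain independent by Lemma~\ref{l:extension}. Each new variable occurs in just one member of $\calf'\cup\cals$. The corresponding coordinates of the derivatives of these members are
\[
f(p)\,db\qquad\text{and}\qquad (dc)\,f(p)-p(x)\,dc .
\]
The first is independent since $f(p)$ is invertible, and the second by Lemma~\ref{l:sylvester}. Hence the new polynomials have coefficient zero in any linear relation, and the relation is trivial.
\end{proof}

Now choose three distinct members $q,r,r'$ of $\cals$ and put
\[
\cals_1=\cals\setminus\{q,r,r'\},\qquad
\calr=\calf'\cup\cals_1\cup\{q,\ r-qf,\ r'-fq\}.
\]
All members of $\calr$ vanish at $p'$. Since $q(p')=0$, we have
\[
d_{p'}(r-qf)=d_{p'}r-(d_{p'}q)f(p'),\qquad d_{p'}(r'-fq)=d_{p'}r'-f(p')\,d_{p'}q .
\]
So the derivatives of $\calr$ arise from those of $\calf'\cup\cals$ by an invertible linear substitution, and $\calr$ is independent at $p'$.

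\begin{lemma}\label{l:hensel}
There are a regular extension $E''$ of $E'$ and a map $p_1\colon X_1\to E''[[s]]$ with constant term $p'$ such that $q(p_1)=s$ and $g(p_1)=0$ for all $g\in\calr\setminus\{q\}$.
\end{lemma}
\begin{proof}
Put $\epsilon_q=1$ and $\epsilon_g=0$ for the other $g\in\calr$. We construct regular skew fields $E^{(0)}\subseteq E^{(1)}\subseteq\cdots$ and maps $p^{(n)}\colon X_1\to E^{(n)}[s]$ with constant term $p'$ such that
\[
g(p^{(n)})\equiv\epsilon_gs\pmod{s^{n+1}}\qquad\text{for all }g\in\calr .
\]
We start with $E^{(0)}=E'$ and $p^{(0)}=p'$. Given $p^{(n)}$, let $\beta_g\in E^{(n)}$ be the coefficient of $s^{n+1}$ in $\epsilon_gs-g(p^{(n)})$. By Lemma~\ref{l:extension}, $\calr$ is independent at $p'$ over $E^{(n)}$. So Lemma~\ref{l:linear} gives a regular extension $E^{(n+1)}$ and a map $\xi\colon X_1\to E^{(n+1)}$ with $(d_{p'}g)(\xi)=\beta_g$ for all $g$. By \eqref{e:taylor} we may take $p^{(n+1)}=p^{(n)}+s^{n+1}\xi$.

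Finally let $E''$ be the union of the $E^{(n)}$ and $p_1$ the $s$-adic limit of the $p^{(n)}$.
\end{proof}

We define
\[
E_1=E''\ser{s^\qq},\qquad\calf_1=\calf'\cup\{r-qf,\ r'-fq\}.
\]
For the last statement of Proposition~\ref{p:main} we regard $E_1$ as a skew field over $K_1=K\ser{s^\qq}$, and we add $q-s$ to $\calf_1$.

\section{Properties (1) -- (3) hold in $E_1$}\label{s:verify}

We now check that $(E_1,X_1,p_1,\calf_1,\cals_1)$ is as required. The two versions of the construction are treated together.

\begin{lemma}\label{l:abcd}
Statements {\rm(a)--(d)} of Proposition~\ref{p:main} hold.
\end{lemma}
\begin{proof}
For $g\in K\lan X_1,A\ran$ the value $g(p_1)$ is a power series with constant term $g(p')$. As $p'$ extends $p$, this gives (a), and it also shows that $p_1(c)\neq0$. Hence (b) and (c) follow from Lemma~\ref{l:adjoin}. Statement (d) holds by the definition of $\calf_1$, because $q(p_1)=s\neq0$.
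\end{proof}

\begin{lemma}\label{l:123}
Properties {\rm(1)--(3)} hold.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:regular}(iii), $E_1$ is regular over $K$. In the second version $K_1$ is an algebraically closed central subfield of $E_1$, so $E_1$ is regular over $K_1$. Applying (a) to $xy-yx$ shows that $p_1(x)$ and $p_1(y)$ do not commute. This proves (1).

The set $\cals_1$ is still infinite, and the members of $\calf_1\cup\cals_1$ vanish at $p_1$ by Lemma~\ref{l:hensel}. This proves (2).

By Lemmas~\ref{l:extension} and \ref{l:open}, the family $\calr$ is independent at $p_1$, over $K$ as well as over $K_1$. In the first version $\calf_1\cup\cals_1=\calr\setminus\{q\}$. In the second, $\calf_1\cup\cals_1$ is obtained from $\calr$ by replacing $q$ with $q-s$, and these have the same derivative since $s$ is now a scalar. This proves (3).
\end{proof}

The proof of Proposition~\ref{p:main} is complete.

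\section{The proof of Theorems \ref{t:main}, \ref{t:affine} and \ref{t:s2t}}\label{s:proofs}

The induction needs a starting point: two elements which satisfy infinitely many independent relations.

\begin{lemma}\label{l:start}
There is a configuration $(E,\{x,y\},p,\emptyset,\cals)$ over $k$.
\end{lemma}
\begin{proof}
Let $F$ be the free group on $\alpha,\beta$, let $Q=U(k[F])$, and let $\theta$ be the automorphism of $Q$ exchanging $\alpha$ and $\beta$. The skew field $Q\ser{t;\theta}$, in which $ta=\theta(a)t$ for $a\in Q$, is regular. By Lemma~\ref{l:descent} there is a regular skew field $E$ containing both $Q\ser{t;\theta}$ and $A$. Put $p(x)=t$ and $p(y)=\alpha$. These elements do not commute. Consider the polynomials
\[
u=xyx,\qquad w=x^2y-yx^2,\qquad r_m=y^mwy^mu-uy^mwy^m\quad(m\geq0).
\]
The element $z=t^2$ commutes with $Q$. Hence $w(p)=0$, and so $r_m(p)=0$ for all $m$. We show that the $r_m$ are independent at $p$; then $\cals=\{r_m:m\geq0\}$ is as required.

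We have $u(p)=\beta z$. The homomorphism $k[F]\to Q[z^{\pm1}]$ given by $\alpha\mapsto\alpha$, $\beta\mapsto\beta z$ takes a full matrix to one which is invertible at $z=1$, and therefore invertible over $Q(z)\subseteq E$. So it extends to an embedding $\varphi\colon Q\to E$.

The elements $g_m=\alpha^m\beta\alpha^{-m}$, $m\in\zz$, freely generate a subgroup $H$ of $F$. The skew subfield of $Q$ generated by $k[H]$ is $L=U(k[H])$. It has an automorphism $\tau$ with $\tau(g_m)=g_{-m}$. Since $w(p)=0$, we have
\begin{equation}\label{e:start}
\alpha^{-m}(d_pr_m)\alpha^{-m}=(d_pw)\,\varphi(g_m)-\varphi(g_{-m})\,d_pw .
\end{equation}
The $dy$-coordinate of $d_pw$ is $z\,dy-(dy)z$. So by Lemma~\ref{l:sylvester}, $d_pw$ generates a free $E$-bimodule. By \eqref{e:start} and Lemma~\ref{l:extension}, applied with $i=\varphi\tau$ and $j=\varphi$, it is now enough to show that the elements
\[
\delta_m=1\otimes g_m-g_m\otimes1
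\]
are independent in the $L$-bimodule $M=L\otimes_kL$.

Make $L\oplus M$ into a ring with $M^2=0$, and fix $m$. Define a homomorphism $k[H]\to L\oplus M$ by $g_m\mapsto g_m+1\otimes1$ and $g_n\mapsto g_n$ for $n\neq m$. Full matrices become invertible modulo $M$, hence invertible. So the homomorphism extends to $L$, where it has the form $a\mapsto a+\partial_ma$ for a derivation $\partial_m\colon L\to M$. The map $a\otimes a'\mapsto a\,\partial_ma'$ restricts to a bimodule map on the kernel of the multiplication $M\to L$. This kernel contains all $\delta_n$, and the map sends $\delta_m$ to $1\otimes1$ and the other $\delta_n$ to $0$. Since $m$ was arbitrary, the $\delta_m$ are independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Starting from Lemma~\ref{l:start}, we apply Proposition~\ref{p:main} repeatedly to get configurations $(E_n,X_n,p_n,\calf_n,\cals_n)$ over $k$. At step $n$ we treat a polynomial $f_n\in k\lan X_n,A\ran$. Put $X=\bigcup_nX_n$. Only countably many polynomials become available at each step, so we can arrange that every $f\in k\lan X,A\ran$ equals $f_n$ for infinitely many $n$.

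For $g\in k\lan X,A\ran$ the value $g(p_n)$ is defined for all large $n$. By (a), either it is zero whenever it is defined, or it is non-zero for all large $n$. The polynomials of the first kind form an ideal $I$, and
\[
D=k\lan X,A\ran/I
\]
is a domain. All $\calf_n$ are contained in $I$. Since the elements of $A$ are always evaluated as themselves, the natural map $A\to D$ is an embedding of $k$-algebras. From now on we use the same letters for polynomials and for their images in $D$. By (1) we have $xy\neq yx$ in $D$.

If $f\notin I$, then $f$ is treated at some step at which its value is non-zero. By (b) it has a right inverse in $D$. Thus $D$ is a skew field. By (d) and (a), every $f\in D$ can be written as
\[
f=q^{-1}r=r'q^{-1}
\]
with $q,r,r'$ in the $k$-subalgebra generated by $x$ and $y$. This proves (ii).

Let $f\in D\setminus k$. Suppose that $f(p_n)=\lambda_n\in k$ for all $n$ with $f_n=f$. If $m<n$ are two such indices, then $f-\lambda_n$ vanishes at $p_n$ and hence, by (a), at $p_m$. So all $\lambda_n$ are equal to a single $\lambda$, and $f-\lambda\in I$, contrary to the choice of $f$. Therefore $f(p_n)\notin k$ for some $n$ with $f_n=f$. By (c) and (a) there is a non-zero $c\in D$ with $cf=xc$. Thus every element of $D\setminus k$ is conjugate to $x$, which proves (i). As $x$ is not central, the centre of $D$ is $k$.
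\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:affine}]
Replacing $k$ by $\bar k$ and $A$ by $A\otimes_k\bar k$, we may assume that $k$ is algebraically closed. We proceed as before, but use the last statement of Proposition~\ref{p:main} at each step. This gives configurations over algebraically closed fields $k=K_0\subset K_1\subset\cdots$, together with non-zero scalars $s_n\in K_n$ for $n\geq1$.

The fields $k_n=k(s_1,\dots,s_n)\subseteq K_n$ are countable. Put $k_\infty=\bigcup_nk_n$ and $X=\bigcup_nX_n$. We choose $f_n\in k_n\lan X_n,A\ran$ in such a way that every member of $k_\infty\lan X,A\ran$ is treated infinitely often. By construction, the members of $\calf_n$ then have coefficients in $k_n$. As in the previous proof, the polynomials which vanish at $p_n$ whenever they are defined form an ideal of $k_\infty\lan X,A\ran$. The quotient $D$ is a skew field over $k_\infty$ containing $A$, and $xy\neq yx$ in $D$.

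If $f=f_n$, then in $D$ we have $r=qf$ and $q=s_{n+1}$ for some $q,r\in k\lan x,y\ran$. Hence $f=s_{n+1}^{-1}r$. So $x$ and $y$ generate $D$ as an algebra over the central subfield $k_\infty$, which proves (ii).

If $f(p_n)\notin K_n$ for some $n$ with $f_n=f$, then $f$ is conjugate to $x$ in $D$ by (c). Otherwise, for every polynomial $g$ the commutator $fg-gf$ vanishes at infinitely many $p_n$, and so $f$ is central in $D$. This proves (i).

Finally let $Z$ be the centre of $D$, and suppose that $x$ is algebraic of degree $m$ over $Z$. For $\lambda\in Z^*$ the element $\lambda x$ is conjugate to $x$, so it has the same minimal polynomial. Comparing constant terms gives $\lambda^m=1$. This is impossible for all $\lambda$, since $Z$ is infinite. Hence $x$ is transcendental over $Z$, and by (i) so is every non-central element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:s2t}]
Apply Theorem~\ref{t:main} with $A=k=\ff_2$. The resulting skew field $D$ is generated by $x,y$. It is non-commutative, hence infinite, and the conjugacy classes of $D^*$ are $\{1\}$ and $D\setminus\{0,1\}$.

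Let $G=AGL(1,D)$ be the group of maps $v\mapsto av+b$ with $a\neq0$. The non-trivial translations form one conjugacy class. A map with $a\neq1$ has a fixed point, so it is conjugate to $v\mapsto av$, and all these maps are conjugate to each other. Thus $G$ has three conjugacy classes.

Suppose that $G_0\leq G$ acts $2$-transitively on an invariant subset $Y$ containing $0,1,x,y$. For $a\in Y\setminus\{0\}$ the only element of $G$ taking $(0,1)$ to $(0,a)$ is $v\mapsto av$, so this map lies in $G_0$. Hence $Y\setminus\{0\}$ is a subgroup of $D^*$. In the same way $G_0$ contains $v\mapsto1-v$. From $a-b=a(1-a^{-1}b)$ we see that $Y$ is a skew subfield. It contains $x$ and $y$, so $Y=D$, and then $G_0=G$ by sharp $2$-transitivity.

Lastly, $PGL(2,D)$ is $3$-transitive on $D\cup\{\infty\}$. The stabilizer of $0,1,\infty$ contains the maps $v\mapsto ava^{-1}$, and these act transitively on $D\setminus\{0,1\}$.
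\end{proof}

\begin{thebibliography}{AKPR}

\bibitem[AG]{AG} S. Andr\'e, V. Guirardel, \emph{Finitely generated simple sharply $2$-transitive groups}, arXiv:2212.06020.

\bibitem[AKPR]{AKPR} A. Atkarskaya, A. Kanel-Belov, E. Plotkin, E. Rips, \emph{Group-like small cancellation theory for rings}, arXiv:2010.02836.

\bibitem[C1]{C1} P. M. Cohn, \emph{The embedding of firs in skew fields}, Proc. London Math. Soc. (3) \textbf{23} (1971), 193--213.

\bibitem[C2]{C2} P. M. Cohn, \emph{Skew fields. Theory of general division rings}, Cambridge University Press, 1995.

\bibitem[C3]{C3} P. M. Cohn, \emph{Free ideal rings and localization in general rings}, Cambridge University Press, 2006.

\bibitem[GL]{GL} K. R. Goodearl, E. S. Letzter, \emph{Skew fields not finitely generated as algebras}, arXiv:2604.18480.

\bibitem[HNN]{HNN} G. Higman, B. H. Neumann, H. Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. \textbf{24} (1949), 247--254.

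\bibitem[L]{L} J. Lewin, \emph{Fields of fractions for group algebras of free groups}, Trans. Amer. Math. Soc. \textbf{192} (1974), 339--346.

\bibitem[Mac]{Mac} S. Mac Lane, \emph{The universality of formal power series fields}, Bull. Amer. Math. Soc. \textbf{45} (1939), 888--890.

\bibitem[ML]{ML} L. Makar-Limanov, \emph{Algebraically closed skew fields}, J. Algebra \textbf{93} (1985), 117--135.

\bibitem[OAI]{OAI} OpenAI, \emph{A counterexample to Kurosh's division-ring problem}, preprint, September 2026, github.com/openai/math.

\bibitem[O]{O} D. Osin, \emph{Small cancellations over relatively hyperbolic groups and embedding theorems}, Ann. of Math. (2) \textbf{172} (2010), 1--39.

\bibitem[RST]{RST} E. Rips, Y. Segev, K. Tent, \emph{A sharply $2$-transitive group without a non-trivial abelian normal subgroup}, J. Eur. Math. Soc. \textbf{19} (2017), 2895--2910.

\bibitem[RT]{RT} E. Rips, K. Tent, \emph{Sharply $2$-transitive groups of characteristic $0$}, arXiv:1604.00573.

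\bibitem[T]{T} K. Tent, \emph{From the Cherlin-Zilber Conjecture via sharply $2$-transitive groups to the Burnside problem}, arXiv:2606.18207.

\bibitem[Z]{Z} H. Zassenhaus, \emph{\"Uber endliche Fastk\"orper}, Abh. Math. Sem. Univ. Hamburg \textbf{11} (1935), 187--220.

\end{thebibliography}

\end{document}
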